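\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}_1}
\newcommand{\Fp}{\mathcal{F}_+}
\newcommand{\Hcurl}{\mathcal{H}(\curl,\Omega)}
\newcommand{\Hocurl}{\mathcal{H}_0(\curl,\Omega)}
\renewcommand{\epsilon}{\varepsilon}

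\begin{document}

\title[Essential spectrum by factorisation]
{The essential spectrum of the Maxwell pencil by factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alberti, Brown, Marletta and Wood
which splits the essential spectrum of an anisotropic Maxwell pencil into that
of $\div((\omega\epsilon+i\sigma)\nabla\,\cdot\,)$ and that of the Maxwell
pencil with the coefficients frozen at infinity. A one-line identity shows
that, modulo compact operators, the Maxwell pencil is a product of two factors,
one for each part of the spectrum. The proof applies to every Lipschitz domain,
bounded or not, whatever its topology.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the operator pencil $\omega\mapsto V_\omega$ attached to the
time-harmonic Maxwell problem
\begin{equation}\label{eq:maxwell}
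\left\{\begin{array}{ll}
\curl H+i(\omega\epsilon+i\sigma)E=0 & \text{in $\Omega$,}\\
\curl E-i\omega\mu H=0 & \text{in $\Omega$,}\\
\nu\times E=0 & \text{on $\partial\Omega$.}
\end{array}\right.
\end{equation}
Here $\Omega\subseteq\R^3$ is a Lipschitz domain with outer normal $\nu$. The
permittivity $\epsilon$, permeability $\mu$ and conductivity $\sigma$ are
bounded measurable matrices with scalar limits at infinity.

Following work of Lassas \cite{Lassas} on bounded domains, Alberti, Brown,
Marletta and Wood \cite[Theorem~5]{ABMW}\footnote{Statements of \cite{ABMW} are
numbered as in the arXiv version of April 2018. The main result is Theorem~6 in
the journal.} proved that the essential spectrum of $V_\omega$ has exactly two
sources: the scalar pencil $L_\omega=\div((\omega\epsilon+i\sigma)\nabla\,\cdot\,)$
and the constant coefficient Maxwell pencil $V^0_\omega$. They use vector
potentials, whose existence is a hypothesis on $\Omega$, to transform $V_\omega$
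into a $4\times4$ operator matrix. They show that this matrix is block
triangular up to a compact term and a small term, determine its essential
spectrum from the diagonal blocks, and finally compare one of these blocks with
$V^0_\omega$. B\"ogli, Ferraresso, Marletta and Tretter \cite{BFMT} found a
second approach, without vector potentials, for symmetric coefficients and a
conductivity vanishing at infinity. They eliminate $H$, relate the essential
spectra of $V_\omega$ to those of the resulting quadratic pencil, and treat the
latter by a theorem on triangular operator matrices. Related decompositions hold
for dispersive media \cite{FM23} and for domains with cylindrical ends
\cite{FM24}.

The obstacle in all of these works is that the difference between the pencil
and its limit at infinity need not be compact. We avoid it by comparing
$V_\omega$ with a \emph{multiple} of $V^0_\omega$. The difference is non-compact
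only on gradients, and the gradient part of a field $u$ can be read off from
$V^0_\omega u$. Hence, for all but at most two values of $\omega$,
\begin{equation}\label{eq:intro}
V_\omega=T_\omega V^0_\omega+\text{compact},
\end{equation}
where $T_\omega$ is an explicit bounded operator on $L^2$ with the same Fredholm
properties as $L_\omega$. The theorem follows in a few lines. Since
$V^0_\omega$ is itself a factor, we need no auxiliary pencil on divergence-free
fields, no vector potentials, no second order reformulation and no theorem on
essential spectra of operator matrices.

Several ingredients come from earlier work. As in \cite{ABMW,BFMT}, we separate
gradients from divergence-free fields, and the one analytic result we quote is
Weber's classical compact embedding for bounded domains. Its consequence,
Lemma~\ref{lem:compact}, corresponds to \cite[Lemma~20]{ABMW} and
\cite[Proposition~5.1]{BFMT}, and is proved here in full. The two exceptional
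values of $\omega$ are handled as in \cite{ABMW}. The factor $T_\omega$ is an
analogue of the strongly singular part of the volume integral operator of
electromagnetic scattering in $\R^3$, whose essential spectrum is studied in
\cite{BS,CDS}. Our contribution is to use \eqref{eq:intro} in place of the
reductions described above.

\section{Main result}

Let $\Omega\subseteq\R^3$ be a Lipschitz domain: near each boundary point, in
suitable Cartesian coordinates, it is the region above a Lipschitz graph. No
uniformity at infinity is required, and $\Omega=\R^3$ is allowed. The
coefficients $\epsilon,\mu,\sigma\in L^\infty(\Omega;\R^{3\times3})$ need not be
symmetric. We suppose that there is $\Lambda>0$ such that, almost everywhere,
\begin{equation}\label{eq:ell}
\eta\cdot\epsilon\eta\ge\Lambda^{-1}|\eta|^2,\qquad
\eta\cdot\mu\eta\ge\Lambda^{-1}|\eta|^2,\qquad
\eta\cdot\sigma\eta\ge0\qquad(\eta\in\R^3).
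\end{equation}
We also suppose that, for some constants $\epsilon_0,\mu_0>0$ and
$\sigma_0\ge0$,
\begin{equation}\label{eq:inf}
\lim_{R\to\infty}\ \esssup_{x\in\Omega,\ |x|>R}
\bigl(|\epsilon(x)-\epsilon_0I|+|\mu(x)-\mu_0I|+|\sigma(x)-\sigma_0I|\bigr)=0.
\end{equation}
For bounded $\Omega$ this condition is void, and we follow \cite{ABMW} in taking
$\epsilon_0=\mu_0=1$ and $\sigma_0=0$.

Write $\D(\Omega)=C_c^\infty(\Omega;\CC)$, and let $\D(\overline\Omega)$ consist
of the restrictions to $\Omega$ of the functions in $\D(\R^3)$. As usual,
$\Hcurl$ is the space of $L^2$ fields with $L^2$ curl, under the graph norm. Its
subspace $\Hocurl$ of fields with zero tangential trace is the closure of
$\D(\Omega)^3$. (See \cite[Ch.~I, Theorem~2.12]{GR} for bounded domains; cut-off
functions reduce the general case to this one.) The space $\dot H^1_0(\Omega)$
is the completion of $\D(\Omega)$ in the norm $\|\nabla\phi\|_{L^2}$, and
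$\dot H^{-1}(\Omega)$ is its dual. For bounded $\Omega$ these are
$H^1_0(\Omega)$ and $H^{-1}(\Omega)$, by Poincar\'e's inequality. Put
\[
\HH=\Hocurl\oplus\Hcurl,\qquad \LL=L^2(\Omega;\CC^3)\oplus L^2(\Omega;\CC^3).
\]
The pencils to be compared are
\begin{align*}
&V_\omega\colon\HH\to\LL, &
&V_\omega(E,H)=\bigl(\curl H+i(\omega\epsilon+i\sigma)E,\ \curl E-i\omega\mu H\bigr),\\
&L_\omega\colon\dot H^1_0(\Omega)\to\dot H^{-1}(\Omega), &
&L_\omega\phi=\div\bigl((\omega\epsilon+i\sigma)\nabla\phi\bigr),
\end{align*}
and $V^0_\omega\colon\HH\to\LL$, which is $V_\omega$ with
$\epsilon_0,\mu_0,\sigma_0$ in place of $\epsilon,\mu,\sigma$.

\begin{defn}
A bounded operator between Hilbert spaces is of class $\Fp$ if its range is
closed and its kernel is finite-dimensional. The essential spectrum of a pencil
of bounded operators $A_\omega$ is
$\sigma_{ess}(A_\omega)=\{\omega\in\CC: A_\omega\notin\Fp\}$.
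\end{defn}

\begin{remark}\label{rem:weyl}
By Weyl's criterion \cite[Ch.~I, Corollary~4.7]{EE}, $A\notin\Fp$ if and only if
$A$ has a \emph{singular sequence}, that is, a weakly null sequence of unit
vectors $u_n$ with $\|Au_n\|\to0$. Compact operators send weakly null sequences
to null sequences, so adding a compact operator does not affect membership of
$\Fp$. Nor does composing with an isomorphism, or taking the direct sum with
one.
\end{remark}

\begin{thm}\label{thm:main}
For every Lipschitz domain $\Omega\subseteq\R^3$ and all
$\epsilon,\mu,\sigma\in L^\infty(\Omega;\R^{3\times3})$ satisfying
\eqref{eq:ell} and \eqref{eq:inf},
\begin{equation}\label{eq:main}
\sigma_{ess}(V_\omega)=\sigma_{ess}(L_\omega)\cup\sigma_{ess}(V^0_\omega).
\end{equation}
\end{thm}

This is \cite[Theorem~5]{ABMW} without its hypothesis on vector potentials and
harmonic fields \cite[Assumption~13]{ABMW}. Proposition~\ref{prop:other} below
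extends it to three other notions of essential spectrum. For computations of the
sets on the right of \eqref{eq:main} see \cite{ABMW}, and for the influence of
the shape of $\Omega$ on the second set see \cite{FM26}.

\begin{example}
Remove from $\R^3$ the closed balls of radius $1/4$ centred at the points of
$\mathbb Z^3$. The resulting domain has infinitely many holes, and
Theorem~\ref{thm:main} applies to it. If $\sigma=0$, then $L_\omega$ is
invertible for $\omega\neq0$ by the Lax--Milgram theorem, while $V^0_0$ has
infinite-dimensional kernel. Thus
$\sigma_{ess}(V_\omega)=\sigma_{ess}(V^0_\omega)$.
\end{example}

\section{Helmholtz projections and compactness}

Consider the operator
\[
C(E,H)=(\curl H,\curl E)
\]
in $\LL$, with domain $\HH$. The curl on $\Hocurl$ is the closure of the curl on
$\D(\Omega)^3$, and by the definition of distributional derivatives its adjoint
is the curl on $\Hcurl$. Hence $C$ is self-adjoint. It commutes with complex
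conjugation, and its graph norm is the norm of $\HH$.

Let $G_E$ and $G_H$ be the closures in $L^2(\Omega;\CC^3)$ of $\nabla\D(\Omega)$
and $\nabla\D(\overline\Omega)$ respectively, and let $P_E$ and $P_H$ be the
orthogonal projections onto them. On $\LL$ set
\[
P=\diag(P_E,P_H),\qquad Q=I-P.
\]
The kernel of $C$ is closed and contains
$\nabla\D(\Omega)\oplus\nabla\D(\overline\Omega)$, so it contains $\Ran P$. It
is also orthogonal to $\Ran C$. Therefore
\begin{equation}\label{eq:PC}
CP=0\ \text{ on $\LL$},\qquad PC=0\ \text{ on $\HH$}.
\end{equation}
In particular $CQ=C$, and $Q$ maps $\HH$ into itself with norm at most $1$.

We shall use Weber's theorem \cite{Weber} in the following form; see
\cite[Theorem~2.8]{ABDG} or \cite{Picard}. \emph{Let $D\subset\R^3$ be a bounded
Lipschitz domain, and let $w_n$, $\curl w_n$ and $\div w_n$ be bounded in
$L^2(D)$. If $\nu\times w_n=0$ on $\partial D$ for all $n$, or
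$\nu\cdot w_n=0$ on $\partial D$ for all $n$, then a subsequence of $(w_n)$
converges in $L^2(D;\CC^3)$.}

\begin{lem}\label{lem:compact}
If $m\in L^\infty(\Omega;\CC^{6\times6})$ and $\esssup_{|x|>R}|m(x)|\to0$ as
$R\to\infty$, then $mQ\colon\HH\to\LL$ is compact.
\end{lem}

\begin{proof}
Every point of $\overline\Omega$ has an open neighbourhood $U$, a ball or a
coordinate cylinder, for which $D=U\cap\Omega$ is a bounded Lipschitz domain.
Fix $\chi\in\D(U)$. Given $u\in\HH$, write $(E,H)=Qu$. Both $E$ and $H$ are
orthogonal to $\nabla\D(\Omega)$, hence divergence-free. So $\chi E$ and
$\chi H$, with their curls and divergences, are bounded in $L^2(D)$ by a
constant times $\|u\|_{\HH}$. On $\partial D$ we have $\nu\times(\chi E)=0$,
because $E\in\Hocurl$ and multiplication by $\chi$ maps $\D(\Omega)$ into
$\D(D)$. We also have $\nu\cdot(\chi H)=0$ there, because $H\perp G_H$ gives
\[
\int_D\bigl(\chi H\cdot\nabla\phi+\phi\,\div(\chi H)\bigr)\,dx
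=\int_\Omega H\cdot\nabla(\chi\phi)\,dx=0,\qquad\phi\in\D(\R^3).
\]
By Weber's theorem, $\chi Q\colon\HH\to\LL$ is compact.

For $R>0$, a partition of unity provides a finite sum $\chi_R$ of such functions
$\chi$, with $0\le\chi_R\le1$ and $\chi_R=1$ on
$\{x\in\overline\Omega:|x|\le R\}$. Then $m\chi_RQ$ is compact, and
$\|mQ-m\chi_RQ\|_{\HH\to\LL}\le\esssup_{|x|>R}|m(x)|\to0$.
\end{proof}

\section{Proof of the main result}

Fix $\omega\in\CC$, and put $a=\omega\epsilon+i\sigma$ and
$a_0=\omega\epsilon_0+i\sigma_0$. Then $V_\omega=C+M$ and $V^0_\omega=C+M_0$,
where
\[
M=\diag(ia,-i\omega\mu),\qquad M_0=\diag(ia_0I,-i\omega\mu_0I).
\]
When $\omega a_0\ne0$ the matrix $M_0$ is invertible, and we define bounded
operators on $\LL$ by
\[
B=MM_0^{-1}=\diag(a/a_0,\ \mu/\mu_0),\qquad T_\omega=Q+BP.
\]

\begin{lem}\label{lem:factor}
Suppose that $\omega a_0\neq0$.
\begin{enumerate}
\item The operator $V_\omega-T_\omega V^0_\omega\colon\HH\to\LL$ is compact.
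\item Up to composition with isomorphisms, $T_\omega$ is the direct sum of
$L_\omega$ and an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The two blocks of $M_0$ are constant scalars, so $M_0$ commutes with $P$,
and \eqref{eq:PC} gives $PV^0_\omega=M_0P$. Since $T_\omega=I+(B-I)P$, we obtain
\begin{equation}\label{eq:factor}
T_\omega V^0_\omega=V^0_\omega+(M-M_0)P=V_\omega-(M-M_0)Q.
\end{equation}
The last term is compact by \eqref{eq:inf} and Lemma~\ref{lem:compact}.

(2) As $PQ=0$, we have $T_\omega=(Q+PBP)(I+QBP)$, and the second factor has the
inverse $I-QBP$. With respect to $\LL=\Ran Q\oplus G_E\oplus G_H$, the first
factor is
\[
I\ \oplus\ a_0^{-1}P_E\,a|_{G_E}\ \oplus\ \mu_0^{-1}P_H\,\mu|_{G_H}.
\]
Since $\mu$ is real, \eqref{eq:ell} gives
$\operatorname{Re}\langle\mu g,g\rangle\ge\Lambda^{-1}\|g\|^2$ for $g\in G_H$,
so the third summand is invertible by the Lax--Milgram theorem. For the second,
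note that $\nabla\colon\dot H^1_0(\Omega)\to G_E$ is unitary by definition.
Hence $\div\colon L^2(\Omega;\CC^3)\to\dot H^{-1}(\Omega)$ vanishes on
$G_E^\perp$ and, by the Riesz representation theorem, maps $G_E$ isomorphically
onto $\dot H^{-1}(\Omega)$. The claim now follows from
$L_\omega=(\div|_{G_E})\,(P_E\,a|_{G_E})\,\nabla$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are three cases. In the first two, we show that $\omega$ belongs to both
sides of \eqref{eq:main}.

\emph{Case 1: $\omega a_0=0$.} Take $\phi_n\in\D(\Omega)$ with disjoint supports
and $\|\nabla\phi_n\|_{L^2}=1$, supported in $\{|x|>n\}$ if $\Omega$ is
unbounded. The sequences $(0,\nabla\phi_n)$ and $(\nabla\phi_n,0)$ are
orthonormal in $\HH$ and lie in $\Ker C$. If $\omega=0$, the first is
annihilated by $V_\omega$ and by $V^0_\omega$. If $\omega\neq0$, then $a_0=0$
forces $\sigma_0\neq0$, so $\Omega$ is unbounded, and $a$ tends to $0$ at
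infinity. The second sequence is then singular for $V_\omega$ and for
$V^0_\omega$.

\emph{Case 2: $\omega a_0\ne0$ and $V^0_\omega\notin\Fp$.} By
Lemma~\ref{lem:factor}(1), any singular sequence for $V^0_\omega$ is singular
for $V_\omega$.

\emph{Case 3: $\omega a_0\ne0$ and $V^0_\omega\in\Fp$.} We must show that
$V_\omega\in\Fp$ if and only if $L_\omega\in\Fp$. Since $C$ is self-adjoint and
commutes with complex conjugation,
\[
(\Ran V^0_\omega)^\perp=\Ker(C+\overline{M_0})
=\{\overline u: u\in\Ker V^0_\omega\}.
\]
Thus the closed subspace $\Ran V^0_\omega$ has finite codimension, equal to
$\dim\Ker V^0_\omega$. Add to $V^0_\omega$ a finite-rank operator which maps
$\Ker V^0_\omega$ bijectively onto $(\Ran V^0_\omega)^\perp$ and vanishes on the
orthogonal complement of $\Ker V^0_\omega$ in $\HH$. The result is an
isomorphism $J\colon\HH\to\LL$, and $V_\omega-T_\omega J$ is compact by
Lemma~\ref{lem:factor}(1). Remark~\ref{rem:weyl} and Lemma~\ref{lem:factor}(2)
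now give
\[
V_\omega\in\Fp\iff T_\omega\in\Fp\iff L_\omega\in\Fp.\qedhere
\]
\end{proof}

We end by noting that the choice of definition of the essential spectrum is
immaterial for \eqref{eq:main}. Following \cite[Ch.~I, \S4]{EE}, let
$\sigma_{e,k}(A_\omega)$ be the set of $\omega$ for which $A_\omega$ fails to be
semi-Fredholm ($k=1$), of class $\Fp$ ($k=2$), Fredholm ($k=3$), or Fredholm of
index zero ($k=4$).

\begin{prop}\label{prop:other}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\sigma_{e,k}(V_\omega)=\sigma_{e,k}(L_\omega)\cup\sigma_{e,k}(V^0_\omega),
\qquad k=1,2,3,4.
\]
\end{prop}

\begin{proof}
If $V^0_\omega\in\Fp$, we are in Case~3 above, so $V^0_\omega$ is Fredholm of
index zero and $V_\omega-T_\omega J$ is compact. Compact perturbations preserve
the semi-Fredholm property and the index \cite[Theorem~IV.5.26]{Kato}. By
Lemma~\ref{lem:factor}(2), $V_\omega$ is therefore semi-Fredholm exactly when
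$L_\omega$ is, and then their indices agree.

If $V^0_\omega\notin\Fp$, then $V_\omega\notin\Fp$ by Theorem~\ref{thm:main}.
The transposed coefficients satisfy the same hypotheses, with the same limits,
so $C+M^T\notin\Fp$ as well. The complex conjugate of $C+M^T$ is the adjoint of
$V_\omega$, regarded as a closed operator in $\LL$. A densely defined closed
operator has closed range if and only if its adjoint does
\cite[Theorem~IV.5.13]{Kato}, so $V_\omega$ cannot have closed range of finite
codimension. Thus $V_\omega$ is not semi-Fredholm. The same reasoning applies to
$V^0_\omega$, and $\omega$ belongs to both sides for every $k$.
\end{proof}

\end{document}
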